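\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Teich}{\mathscr{T}}
\newcommand{\Loop}{\mathscr{L}}
\newcommand{\Curve}{\mathscr{C}(\Sigma)}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Positivity in the curve algebra]{Positivity in the curve algebra and the Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

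\begin{abstract}
The skein relations account for all polynomial identities between lambda-lengths of curves on a hyperbolic surface. We prove that, for loops, they also account for all polynomial inequalities: an element of the curve algebra is nonnegative on Teichm\"uller space if and only if it has positivity certificates of P\'olya type in the bracelets basis. The surface may be closed or punctured. The proof recovers hyperbolic geometry from the coefficients of large products of curves. The growth rate of these coefficients is a Legendre transform of length functions, and their ratios converge to the lambda-lengths of a hyperbolic metric. As a further consequence, the Martin boundary of the random walk on multicurves defined by the skein relation is Thurston's sphere of projective measured laminations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be an oriented surface of genus $g$ with $p\ge 0$ punctures, where $d:=3g-3+p\ge 1$, and let $\Teich$ be its Teichm\"uller space of complete finite-area hyperbolic metrics. A metric assigns to a loop of length $\ell$ the lambda-length $2\cosh(\ell/2)$, and these numbers satisfy skein relations. Roger and Yang \cite{RY14} extended the relations to arcs and obtained a curve algebra $\Curve$ that maps to the functions on the decorated Teichm\"uller space. They conjectured that this map is injective. Moon and Wong proved the conjecture for locally planar surfaces \cite{MW21} and later in general \cite{MW24}. See also \cite{BKL25}.

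Injectivity means that Teichm\"uller space is Zariski dense in the spectrum of the algebra. It does not tell us where Teichm\"uller space lies in that spectrum, or which inequalities hold on it. If the skein algebra is to quantize Teichm\"uller space, and not only a complex variety containing it, this information should be visible in the way curves multiply. Here we show that it is. Teichm\"uller space, the order on its functions, the linear structure of its cotangent spaces and Thurston's boundary can all be read from structure constants.

\subsection{Main results}

Let $\Loop$ be the real algebra of loops on $\Sigma$. It has the \emph{bracelets basis} $\{\theta_\gamma\}$, indexed by multicurves, whose structure constants are nonnegative by a theorem of D.~Thurston \cite{Thu14}. We recall the definitions in Section~\ref{sec:background}. Write $[F:\gamma]$ for the coefficient of $\theta_\gamma$ in $F$, and say that $\gamma$ \emph{occurs} in $F$ if this coefficient is nonzero. We write $F\preceq G$ if $[F:\gamma]\le [G:\gamma]$ for all $\gamma$. An element $F\neq0$ with $F\succeq 0$ is \emph{positive}.

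Let $\ML$ be the space of compactly supported measured laminations, with intersection number $i$. For positive $F$ and $\mu\in\ML$, put
\[
h_F(\mu)=\max\{\,i(\gamma,\mu) \mid \gamma \text{ occurs in } F\,\}.
\]
A positive element $W$ is \emph{filling} if $h_W(\mu)>0$ for all $\mu\ne0$. It is \emph{generating} if the empty curve occurs in $W$ and every multicurve occurs in some power of $W$. Generating elements exist and are filling (Lemma~\ref{lem:generating}).

Our first theorem is the analogue, for inequalities between loops, of Roger and Yang's conjecture.

\begin{theoremletter}\label{thm:A}
Let $W$ be generating.
\begin{enumerate}
\item If $F$ is positive, $F<W$ on $\Teich$, and $h_F<h_W$ on $\ML\setminus\{0\}$, then $F^n\preceq W^n$ for all large $n$.
\item The algebra homomorphisms $\Loop\to\RR$ that are nonnegative on all bracelets are exactly the evaluations at points of $\Teich$.
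\item Let $f\in\Loop$, and choose $k$ so that every multicurve occurring in $f$ occurs in $W^{k-1}$. Then $f\ge0$ on $\Teich$ if and only if for every $\eps>0$ there is an $n$ with
\[
W^n\,(f+\eps W^k)\succeq 0 .
\]
\end{enumerate}
\end{theoremletter}

Part (2) also locates the decorated Teichm\"uller space in the spectrum of $\Curve$ (Corollary~\ref{cor:decorated}).

Theorem~\ref{thm:A} comes from a description of large products. A metric $X\in\Teich$ turns a positive element $F$ into a probability measure on multicurves,
\begin{equation}\label{eqn:measure}
\PP_{F,X}(\gamma)=\frac{[F:\gamma]\,\theta_\gamma(X)}{F(X)}.
\end{equation}
By work of Kerckhoff and W.~Thurston, the differential of length $\lambda\mapsto d_X\ell_\lambda$ identifies $\ML$ with $T_X^*\Teich$. The resulting addition of laminations is the law of large numbers for the skein relation.

\begin{theoremletter}\label{thm:B}
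Let $\alpha_n,\beta_n$ be multicurves with $\alpha_n/n\to\alpha$ and $\beta_n/n\to\beta$ in $\ML$. Choose $\gamma$ at random according to $\PP_{\theta_{\alpha_n}\theta_{\beta_n},X}$. Then $\gamma/n$ converges in probability, exponentially fast, to the lamination $\lambda$ with $d_X\ell_\lambda=d_X\ell_\alpha+d_X\ell_\beta$.
\end{theoremletter}

For powers we can determine individual coefficients. Given a filling $W$, let
\[
P_W=\{\lambda\in\ML \mid i(\lambda,\mu)<h_W(\mu)\text{ for all }\mu\ne0\},
\]
and define the \emph{moment map} $m_W:\Teich\to\ML$ by $d_X\ell_{m_W(X)}=2\,d_X\log W$. Call a pair $(n,\gamma)$ \emph{admissible} if $\gamma$ occurs in $W^m$ for some $m\ge1$ with $m\equiv n \pmod 2$. Let $\Loop_W$ be the span of the bracelets occurring in even powers of $W$. If $W$ is generating, then every pair is admissible and $\Loop_W=\Loop$.

\begin{theoremletter}\label{thm:C}
Let $W$ be filling. Then $m_W$ is a homeomorphism from $\Teich$ onto $P_W$. Suppose that the pairs $(n,\gamma_n)$ are admissible and that $\gamma_n/n\to\lambda=m_W(X)$ as $n\to\infty$ along some sequence. Then
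\begin{equation}\label{eqn:growth}
\lim\frac1n\log\,[W^n:\gamma_n]=\log W(X)-\tfrac12\ell_\lambda(X)=\min_{\Teich}\left(\log W-\tfrac12\ell_\lambda\right),
\end{equation}
and for every $f\in\Loop_W$,
\begin{equation}\label{eqn:ratio}
\lim\frac{[fW^n:\gamma_n]}{[W^n:\gamma_n]}=f(X).
\end{equation}
\end{theoremletter}

Thus every hyperbolic metric is a limit of ratios of skein coefficients. The empty curve picks out the metric that minimizes $W$. For example, let $x,y,z$ be simple loops on the once-punctured torus that pairwise meet once, and let $W=x+y+z$. The constant terms of $W^2,W^3,W^4,\dots$ are $6,36,234,\dots$. They grow at the rate $9$, which is the value of $W$ at the modular torus.

Finally, multiplication by $W$ defines a transition kernel $[W\theta_\alpha:\gamma]$ on multicurves, with Green function
\[
G(\alpha,\gamma)=\sum_{n\ge0}[W^n\theta_\alpha:\gamma].
\]
A function $u$ on multicurves is \emph{harmonic} if $u(\alpha)=\sum_\gamma[W\theta_\alpha:\gamma]\,u(\gamma)$ for all $\alpha$.

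\begin{theoremletter}\label{thm:D}
Let $W$ be generating, scaled so that $\min_\Teich W<1$. For each $[\lambda]\in\PML$, the function $\ell_\lambda$ has a unique maximum point $X_\lambda$ on $\{W\le1\}$, and $[\lambda]\mapsto X_\lambda$ is a homeomorphism from $\PML$ onto $\{W=1\}$. If multicurves $\gamma$ tend to infinity with $[\gamma]\to[\lambda]$, then
\[
\frac{G(\alpha,\gamma)}{G(\emptyset,\gamma)}\longrightarrow\theta_\alpha(X_\lambda)\qquad\text{for every }\alpha .
\]
Hence the Martin boundary is $\PML$. The nonnegative harmonic functions are exactly the functions $\alpha\mapsto\int\theta_\alpha(X)\,d\nu(X)$, where $\nu$ is a finite Borel measure on $\{W=1\}$, and $\nu$ is unique.
\end{theoremletter}

\subsection{Summary of the proof}

The main observation is that the expectation of $\theta_\gamma(Y)/\theta_\gamma(X)$ under $\PP_{F,X}$ is $F(Y)/F(X)$. So changing the metric plays the role of exponential tilting in probability, although multicurves do not form a group. Moving $Y$ slightly away from $X$ controls $d_X\ell_\gamma$, and therefore $\gamma$. This proves Theorem~\ref{thm:B}, and it shows that \emph{some} multicurve near $n\,m_W(X)$ has a coefficient of the expected size in $W^n$.

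We then pass to \emph{every} admissible multicurve nearby. If $\alpha$ and $\beta$ are carried by the same complete train track, then $\alpha+\beta$ occurs in $\theta_\alpha\theta_\beta$. This lets us use a small fraction of the factors of $W^n$ to reach a prescribed multicurve, and \eqref{eqn:growth} follows. Commutativity and the binomial theorem turn \eqref{eqn:growth} into \eqref{eqn:ratio}. Theorems~\ref{thm:A} and~\ref{thm:D} are deduced from these estimates.

\begin{remark}
The $\eps$ in Theorem~\ref{thm:A}(3) cannot be omitted, since a positive element has no zeros on $\Teich$. All our results concern the classical value of the quantum parameter, and Theorem~\ref{thm:C} says nothing about the boundary of $P_W$.
\end{remark}

\subsection{An extended remark about Laurent polynomials}

The model for our theorems is the ring of Laurent polynomials with its monomial basis. There the positive orthant replaces $\Teich$, and the interior of the Newton polytope replaces $P_W$. The analogue of Theorem~\ref{thm:A}(3) is due to P\'olya \cite{Pol28} and Handelman \cite{Han85}. The analogue of Theorem~\ref{thm:D} is due to Ney and Spitzer \cite{NS66}, and Biane \cite{Bia94} proved a version for the representation ring of $\mathrm{SU}(2)$. Comparisons of large powers as in Theorem~\ref{thm:A}(1) belong to the theory of Strassen \cite{Str88} and Fritz \cite{Fri23}. Obtaining ratio limits and Martin kernels from logarithmic estimates is a known method for lattice walks \cite{Ign08}.

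For a punctured surface, one can apply P\'olya's theorem to the Laurent expansion in the edges of a triangulation, as provided by \cite{RY14}. The certificate then depends on the triangulation, it does not concern multicurve coefficients, and the construction is unavailable for closed surfaces. Our proofs do not use triangulations.

On the geometric side, Luo \cite{Luo98} characterized the length functions of hyperbolic metrics by explicit equations. This is the closest precedent for Theorem~\ref{thm:A}(2). The case $\lambda=0$ of the uniqueness in Theorem~\ref{thm:C} is a form of Kerckhoff's theorem on length minima \cite{Ker83}, and the general case is related to convexity in shear coordinates \cite{BBFS13}. The function $h_F$ and the associated Newton polytopes were studied by March\'e and Simon \cite{MS24}. Inequalities like those defining $P_W$ appear in Schrijver's homotopic circulation theorem \cite{Sch91}.

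\subsection{Structure of the paper}

Section~\ref{sec:background} states the results that we quote, and Section~\ref{sec:leading} finds some terms that must occur in a product. Theorems~\ref{thm:B}, \ref{thm:C}, \ref{thm:A} and~\ref{thm:D} are proved, in this order, in Sections~\ref{sec:B}--\ref{sec:D}.

\section{Background: bracelets and measured laminations}\label{sec:background}

\subsection{The algebra of loops}

The algebra $\Loop$ is spanned over $\RR$ by finite unions of immersed loops in $\Sigma$, up to regular homotopy, with product given by union. There are three relations: a crossing equals the sum of its two smoothings, a trivial loop equals $-2$, and a loop around one puncture equals $2$. For $p>0$ this is the part of the real form of $\Curve$ spanned by loops.

A \emph{multicurve} is a sum $\gamma=\sum k_jc_j$, possibly empty, with integers $k_j\ge1$. The $c_j$ are disjoint, pairwise non-isotopic simple loops that are neither trivial nor peripheral. There are at most $d$ of them. Let $T_k$ be the polynomial with $T_k(z+z^{-1})=z^k+z^{-k}$, and put
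\[
\theta_\gamma=\prod_jT_{k_j}(c_j),\qquad\theta_\emptyset=1 .
\]

\begin{theorem}[\cite{Thu14}]\label{thm:positive}
The elements $\theta_\gamma$ form a basis of $\Loop$, and every $[\theta_\alpha\theta_\beta:\gamma]$ is a nonnegative integer.
\end{theorem}

If the punctures are first regarded as boundary circles, our version follows by setting each peripheral bracelet equal to $T_k(2)=2$. By Theorem~\ref{thm:positive}, the order $\preceq$ is preserved under multiplication by positive elements.

Each $X\in\Teich$ defines an algebra homomorphism $f\mapsto f(X)$ that sends an essential simple loop $c$ to $2\cosh(\ell_c(X)/2)$ \cite{RY14,Thu14}. Therefore
\begin{equation}\label{eqn:size}
e^{\ell_\gamma(X)/2}\le\theta_\gamma(X)\le2^d\,e^{\ell_\gamma(X)/2}.
\end{equation}
For positive $F$, we obtain
\begin{equation}\label{eqn:upper}
[F:\gamma]\le F(X)/\theta_\gamma(X)\le F(X)\,e^{-\ell_\gamma(X)/2}.
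\end{equation}

\subsection{Measured laminations}

The space $\ML$ is homeomorphic to $\RR^{2d}$ and contains the multicurves as its integer points. Fix $X_0\in\Teich$ and write $|\lambda|=\ell_\lambda(X_0)$. The number of multicurves with $|\gamma|\le n$ is bounded by a polynomial in $n$.

\begin{theorem}[\cite{Ker85,Ker92}, {\cite[Theorem 5.1]{Thu86}}]\label{thm:kerckhoff}
The function $\ell_\lambda(X)$ is smooth in $X$, and it and its derivatives are continuous in $(\lambda,X)$. For every $X$, the map $\lambda\mapsto d_X\ell_\lambda$ is a homeomorphism $\ML\to T_X^*\Teich$.
\end{theorem}

We also use three standard facts from W.~Thurston's theory \cite{FLP79,PH92}.

\begin{enumerate}
\item[(L1)] Every sequence that leaves all compact subsets of $\Teich$ has a subsequence $X_k$ such that $t_k\ell_\lambda(X_k)\to i(\lambda,\mu)$ for all $\lambda\in\ML$, for some positive $t_k\to0$ and some $\mu\ne0$. Every $\mu\ne0$ arises in this way.
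\item[(L2)] There is a finite set of curves whose intersection numbers determine a multicurve. Pseudo-Anosov maps act on $\PML$ with north--south dynamics, and their attracting points are dense. Every mapping class group orbit in $\PML$ is dense.
\item[(L3)] The nonnegative weights on a complete train track $\tau$ form a rational polyhedral cone $C_\tau\subset\ML$ of dimension $2d$, whose integer points are the multicurves it contains. Finitely many such cones cover $\ML$. For each $\tau$ there is a nonempty open set of $\mu\in\ML$, carried by the dual track, for which $i(\cdot,\mu)$ is linear on $C_\tau$.
\end{enumerate}

By density of orbits, every nonzero lamination lies in the interior of some $C_\tau$.

\section{Leading terms}\label{sec:leading}

\begin{lemma}\label{lem:h}
For positive $F$ and $G$ we have $h_{FG}=h_F+h_G$. If $F\le G$ on $\Teich$, then $h_F\le h_G$.
\end{lemma}

\begin{proof}
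Given $\mu\ne0$, take $X_k$ and $t_k$ as in (L1). By \eqref{eqn:size}, $2t_k\log F(X_k)\to h_F(\mu)$ for every positive $F$. Both statements follow.
\end{proof}

Applying the lemma to two curves $\mu$ that together fill $\Sigma$ gives the following. For each positive $W$ there is a constant $C$ such that
\begin{equation}\label{eqn:support}
|\gamma|\le Cn\quad\text{whenever $\gamma$ occurs in $W^n$.}
\end{equation}
In the same way, the multicurves in $\theta_\alpha\theta_\beta$ have size $O(|\alpha|+|\beta|)$.

\begin{lemma}\label{lem:sum}
\begin{enumerate}
\item We have $\theta_\gamma^2\succeq1$. In particular, $\emptyset$ occurs in the square of every positive element.
\item If $\alpha,\beta$ are multicurves in $C_\tau$, and $\alpha+\beta$ is their sum in $C_\tau$, then $\theta_\alpha\theta_\beta\succeq\theta_{\alpha+\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from $T_k^2=T_{2k}+2$.

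For the second, let $U$ be the open set in (L3). By Lemma~\ref{lem:h},
\[
h_{\theta_\alpha\theta_\beta}(\mu)=i(\alpha,\mu)+i(\beta,\mu)=i(\alpha+\beta,\mu)\qquad(\mu\in U).
\]
The left side is a maximum of finitely many continuous functions. So some $\gamma$ occurring in $\theta_\alpha\theta_\beta$ satisfies $i(\gamma,\cdot)=i(\alpha+\beta,\cdot)$ on a nonempty open set $U'$, which we may take to be a cone. Choose a pseudo-Anosov map whose attracting lamination is in $U'$. A high power of it carries the finite set of curves in (L2) into $U'$, and the image of that set still determines multicurves. Hence $\gamma=\alpha+\beta$. Its coefficient is a positive integer.
\end{proof}

\begin{lemma}\label{lem:generating}
Generating elements exist, and they are filling.
\end{lemma}

\begin{proof}
Cover $\ML$ by finitely many cones $C_\tau$. The integer points of each form a finitely generated monoid, by Gordan's lemma. Let $W$ be $1$ plus the sum of the bracelets of all the generators. Then $W$ is generating by Lemma~\ref{lem:sum}(2).

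Now let $W$ be any generating element and let $\mu\ne0$. Some curve $c$ has $i(c,\mu)>0$. It occurs in some $W^m$, so $m\,h_W(\mu)>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

\begin{proposition}\label{prop:concentration}
Let $F_n$ be positive elements in which only multicurves with $|\gamma|\le Cn$ occur. Suppose that $\frac1n\log F_n$ converges pointwise on $\Teich$ to a function $\phi$ that is differentiable at $X$. Define $\lambda$ by $d_X\ell_\lambda=2\,d_X\phi$. Then for every neighborhood $U$ of $\lambda$ there is $c>0$ such that
\[
\PP_{F_n,X}(\gamma/n\notin U)\le e^{-cn}\quad\text{for all large }n .
\]
\end{proposition}

\begin{proof}
Take coordinates near $X$, and let $u$ be a coordinate vector or its negative. By Theorem~\ref{thm:kerckhoff}, it suffices to show that for each such $u$ and each $\eta>0$ the event
\begin{equation}\label{eqn:event}
\frac1{2n}\,d_X\ell_\gamma(u)\ge d_X\phi(u)+\eta
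\end{equation}
has exponentially small probability.

Put $Y=X+tu$ with $t>0$ small. Near $X$, the second derivatives of $\ell_{\gamma/n}$ are bounded uniformly for $|\gamma|\le Cn$. So by \eqref{eqn:size}, on the event \eqref{eqn:event} we have
\[
\frac{\theta_\gamma(Y)}{\theta_\gamma(X)}\ge2^{-d}\exp\Big(n\big(t\,d_X\phi(u)+t\eta-C't^2\big)\Big),
\]
with $C'$ independent of $t$ and $n$. By \eqref{eqn:measure}, the expectation of the left side is
\[
F_n(Y)/F_n(X)=\exp\big(n(\phi(Y)-\phi(X))+o(n)\big).
\]
Fix $t$ so small that $\phi(Y)-\phi(X)-t\,d_X\phi(u)+C't^2<t\eta/2$. Markov's inequality then bounds the probability of \eqref{eqn:event} by $\exp(-nt\eta/2+o(n))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply the proposition to $F_n=\theta_{\alpha_n}\theta_{\beta_n}$. By \eqref{eqn:size}, $\phi=\frac12(\ell_\alpha+\ell_\beta)$.
\end{proof}

\begin{corollary}\label{cor:typical}
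Let $W$ be filling and $X\in\Teich$. There are multicurves $\gamma_n'$ occurring in $W^n$ such that
\[
\gamma'_n/n\to m_W(X)\qquad\text{and}\qquad[W^n:\gamma_n']\,\theta_{\gamma_n'}(X)=W(X)^n e^{o(n)}.
\]
\end{corollary}

\begin{proof}
Apply the proposition to $F_n=W^n$. If neighborhoods $U_n$ shrink to $m_W(X)$ slowly enough, the event $\gamma/n\in U_n$ has probability at least $1/2$. It contains polynomially many multicurves. Let $\gamma'_n$ be the most likely one.
\end{proof}

We call $(\gamma'_n)$ a \emph{typical sequence} for $X$.

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

Fix a filling element $W$. Since $\PML$ is compact, $P_W$ is an open neighborhood of $0$. It is bounded and star-shaped about $0$.

\subsection{The image of the moment map}

\begin{lemma}\label{lem:image}
For $\lambda\in P_W$, the function $\log W-\frac12\ell_\lambda$ tends to $+\infty$ at infinity in $\Teich$. The image of $m_W$ is $P_W$. If $m_W(X)=\lambda$, then $X$ minimizes $\log W-\frac12\ell_\lambda$.
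\end{lemma}

\begin{proof}
Let $\lambda\in P_W$. Along a sequence as in (L1),
\[
t_k\big(2\log W(X_k)-\ell_\lambda(X_k)\big)\to h_W(\mu)-i(\lambda,\mu)>0 .
\]
This proves the first statement. So the function has a minimum point $X$, and there $m_W(X)=\lambda$.

Conversely, let $\lambda=m_W(X)$. By Lemma~\ref{lem:sum}(1), we can write $W^2=a+B$ with $a>0$ a constant and $B$ positive. Put $q=a/W(X)^2$ and expand
\[
W^{2k}=\sum_j\binom kj a^jB^{k-j}.
\]
By the law of large numbers, the terms with $j\ge qk/2$ account for a fraction of $W(X)^{2k}$ that tends to $1$. Every $\gamma$ occurring in those terms satisfies $i(\gamma/2k,\cdot)\le(1-q/2)h_W$. By Proposition~\ref{prop:concentration}, $\lambda$ satisfies the same inequality. Thus $\lambda\in P_W$.

Finally, a typical sequence for $X$ has
\[
\tfrac1n\log[W^n:\gamma_n']\to\log W(X)-\tfrac12\ell_\lambda(X).
\]
By \eqref{eqn:upper}, this limit is at most $\log W(Y)-\frac12\ell_\lambda(Y)$ for every $Y$.
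\end{proof}

\subsection{Reaching a prescribed multicurve}

For a complete train track $\tau$, let $S_\tau$ be the set of pairs $(m,\gamma)$ such that $m\ge1$, $\gamma\in C_\tau$, and $\gamma$ occurs in $W^m$. It is a semigroup by Lemma~\ref{lem:sum}(2). It generates a subgroup $\Gamma_\tau$ of a lattice in $\RR\times\RR^{2d}$. Since $(2,\emptyset)\in S_\tau$, the group $\Gamma_\tau$ contains every admissible pair $(m,\gamma)$ with $\gamma\in C_\tau$.

\begin{lemma}\label{lem:reach}
Let $\lambda\in P_W$ lie in the interior of $C_\tau$. There are $c>0$ and an open neighborhood $U\subset C_\tau$ of $\lambda$ such that $[W^m:\delta]\ge c^m$ for all $(m,\delta)\in\Gamma_\tau$ with $m$ large and $\delta/m\in U$.
\end{lemma}

\begin{proof}
Take a small simplex in the interior of $C_\tau\cap P_W$ that has $\lambda$ in its interior. By Lemma~\ref{lem:image} and Corollary~\ref{cor:typical}, each vertex is a limit of points $\gamma/m$ with $(m,\gamma)\in S_\tau$. So there are finitely many $s_j=(m_j,\gamma_j)\in S_\tau$ spanning a convex cone $K$ with $(1,\lambda)$ in its interior. After adding finitely many more, we may assume that the $s_j$ generate $\Gamma_\tau$.

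Only finitely many elements of $\Gamma_\tau$ lie in $\sum_j[0,1)s_j$. Choose $N$ so that each of them is an integer combination of the $s_j$ with coefficients at least $-N$, and put $s_0=N\sum s_j$. By taking integer parts of coefficients, we see that every element of $\Gamma_\tau\cap(s_0+K)$ is a combination of the $s_j$ with nonnegative integer coefficients.

If $U$ is small, $m$ is large and $\delta/m\in U$, then $(m,\delta)\in s_0+K$. So $(m,\delta)=\sum a_js_j$ with integers $a_j\ge0$, and $\sum a_j\le m$. Choose $0<c\le1$ with $c\le[W^{m_j}:\gamma_j]$ for all $j$. By Lemma~\ref{lem:sum}(2),
\[
W^m\succeq\prod_j(c\,\theta_{\gamma_j})^{a_j}\succeq c^m\theta_\delta .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:small}
There are $c,L>0$ such that $[W^m:\delta]\ge c^m$ for every admissible pair with $m\ge L(1+|\delta|)$.
\end{lemma}

\begin{proof}
Choose $r>0$ so that the sphere $\{|\lambda|=r\}$ lies in $P_W$, and cover it by finitely many neighborhoods from Lemma~\ref{lem:reach}. Let $(m,\delta)$ be admissible, and choose $m'\equiv m\pmod2$ within distance $1$ of $|\delta|/r$. If $|\delta|$ is large, then $\delta/m'$ lies in one of these neighborhoods. So $[W^{m'}:\delta]\ge c^{m'}$ for a uniform $c>0$. For large $L$ we have $m\ge m'$. Multiply by $(W^2)^{(m-m')/2}$, and decrease $c$ so that $c^2\le[W^2:\emptyset]$.

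For each of the finitely many remaining $\delta$, and each admissible parity, start instead from a fixed power of $W$ in which $\delta$ occurs. Then adjust $L$ and $c$.
\end{proof}

\subsection{The growth rate}

We now prove \eqref{eqn:growth}. Let $s=\log W(X)-\frac12\ell_\lambda(X)$. The second equality in \eqref{eqn:growth} is Lemma~\ref{lem:image}, and the upper limit is at most $s$ by \eqref{eqn:upper}. For the lower limit, fix a small $\eps>0$ and a typical sequence $(\gamma'_n)$ for $X$. We will choose $n'$ with $n'/n\to1-\eps$ and show that
\begin{equation}\label{eqn:steer}
[W^n:\gamma_n]\ge c^{\,n-n'}\,[W^{n'}:\gamma'_{n'}]
\end{equation}
for large $n$, with $c>0$ independent of $\eps$. The lower limit is then at least $(1-\eps)s+\eps\log c$, and we let $\eps\to0$.

\smallskip
\noindent\underline{Case $\lambda\ne0$.}
Choose $\tau$ with $\lambda$ in the interior of $C_\tau$, and let $n'=\lfloor(1-\eps)n\rfloor$. For large $n$, both $(n,\gamma_n)$ and $(n',\gamma'_{n'})$ lie in $\Gamma_\tau$. So does their difference $(n-n',\delta)$, and $\delta/(n-n')\to\lambda$. Lemma~\ref{lem:reach} gives $W^{n-n'}\succeq c^{\,n-n'}\theta_\delta$. Since $\theta_{\gamma'_{n'}}\theta_\delta\succeq\theta_{\gamma_n}$, we obtain \eqref{eqn:steer}.

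\smallskip
\noindent\underline{Case $\lambda=0$.}
Take $n'=n-2\lfloor\eps n/2\rfloor$. Write $n-n'=m_1+m_2$, where both $m_j$ have the parity of $n$ and equal $\eps n/2+O(1)$. The pairs $(m_1,\gamma'_{n'})$ and $(m_2,\gamma_n)$ are admissible, and both multicurves have size $o(n)$. By Lemma~\ref{lem:small},
\[
W^{n-n'}\succeq c^{\,n-n'}\,\theta_{\gamma'_{n'}}\theta_{\gamma_n}.
\]
Since $\theta_{\gamma'_{n'}}^2\succeq1$, we again obtain \eqref{eqn:steer}.

\smallskip
This proves \eqref{eqn:growth}. We will use it in the equivalent form
\begin{equation}\label{eqn:subexp}
[W^n:\gamma_n]\,\theta_{\gamma_n}(X)=W(X)^n\,e^{o(n)}.
\end{equation}

\subsection{Ratios of coefficients}

\begin{lemma}\label{lem:binomial}
Let $0\preceq A\preceq W^m$ with $m\ge1$. Let $X\in\Teich$ and put $q=A(X)/W(X)^m$. For all $\eps>0$, all $n\ge m$ and all $\gamma$,
\[
\Big|[AW^{n-m}:\gamma]-q\,[W^n:\gamma]\Big|\le\eps\,[W^n:\gamma]+2e^{-2\eps^2\lfloor n/m\rfloor}\,\frac{W(X)^n}{\theta_\gamma(X)} .
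\]
\end{lemma}

\begin{proof}
Write $B=W^m-A\succeq0$ and $n=km+r$ with $0\le r<m$. Put
\[
E_j=\binom kjA^jB^{k-j}W^r\succeq0 .
\]
Since $\Loop$ is commutative,
\[
W^n=\sum_jE_j,\qquad AW^{n-m}=\sum_j\frac jk\,E_j .
\]
So the quantity to be bounded is at most $\sum_j|j/k-q|\,[E_j:\gamma]$. The indices with $|j/k-q|\le\eps$ contribute at most $\eps[W^n:\gamma]$. By \eqref{eqn:upper}, each other index contributes at most $E_j(X)/\theta_\gamma(X)$. The numbers $E_j(X)/W(X)^n$ form a binomial distribution with parameters $k$ and $q$. By Hoeffding's inequality, their sum over the other indices is at most $2e^{-2\eps^2k}$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:C}]
By linearity, it suffices to prove \eqref{eqn:ratio} for $f=\theta_\alpha$, where $\alpha$ occurs in $W^m$ and $m\ge2$ is even. For a small $a>0$, both $a\theta_\alpha$ and $a$ are $\preceq W^m$. The pairs $(n+m,\gamma_n)$ are admissible, so they satisfy \eqref{eqn:subexp}. Hence the last term in Lemma~\ref{lem:binomial} is negligible compared with $[W^{n+m}:\gamma_n]$. Since $\eps$ is arbitrary,
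\[
\frac{[\theta_\alpha W^n:\gamma_n]}{[W^{n+m}:\gamma_n]}\to\frac{\theta_\alpha(X)}{W(X)^m},
\qquad
\frac{[W^n:\gamma_n]}{[W^{n+m}:\gamma_n]}\to\frac1{W(X)^m}.
\]
Dividing gives \eqref{eqn:ratio}.

So far we have not used injectivity of $m_W$. Suppose that $m_W(X)=m_W(Y)$. Apply \eqref{eqn:ratio} to one typical sequence and to both points. This gives $f(X)=f(Y)$ for all $f\in\Loop_W$. Every $\mu\in P_W$ is a limit of $\alpha_n/n$ with $n$ even and $\alpha_n$ occurring in $W^n$. So \eqref{eqn:size} gives $\ell_\mu(X)=\ell_\mu(Y)$. By homogeneity this holds for all $\mu\in\ML$, and hence $X=Y$.

The map $(X,\lambda)\mapsto(X,d_X\ell_\lambda)$ is a continuous bijection $\Teich\times\ML\to T^*\Teich$. It is a homeomorphism by invariance of domain, so $m_W$ is continuous. By invariance of domain again, the bijection $m_W:\Teich\to P_W$ is a homeomorphism.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

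\subsection{Large powers}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Suppose that $[F^n:\gamma_n]>[W^n:\gamma_n]$ for infinitely many $n$. By Lemma~\ref{lem:h}, the points $\gamma_n/n$ lie in the compact set $\{\lambda\mid i(\lambda,\cdot)\le h_F\}$. This set is contained in $P_W$. So after passing to a subsequence, $\gamma_n/n\to m_W(X)$ for some $X$. All pairs are admissible because $W$ is generating. By \eqref{eqn:upper} and \eqref{eqn:subexp},
\[
\frac{[F^n:\gamma_n]}{[W^n:\gamma_n]}\le\left(\frac{F(X)}{W(X)}\right)^ne^{o(n)}\to0,
\]
a contradiction.
\end{proof}

\subsection{Positive characters}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
Evaluations are positive on bracelets by \eqref{eqn:size}. Conversely, let $\chi:\Loop\to\RR$ be an algebra homomorphism that is nonnegative on bracelets. Rescale $W$ so that $W\succeq1$.

We claim that $\chi(f)\ge0$ whenever $f\ge0$ on $\Teich$. Write $f=B-A$ with $A,B\succeq1$. Dividing by $\chi(B)$, we may assume that $\chi(B)=1$. For every $k\ge1$, the element $V=W(B^k+1)$ is generating, and $A^k<V$ on $\Teich$. By Lemma~\ref{lem:h},
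\[
h_{A^k}\le k\,h_B<h_V\quad\text{on }\ML\setminus\{0\}.
\]
By part (1), $A^{kn}\preceq V^n$ for large $n$. Thus $\chi(A)^k\le\chi(V)=2\chi(W)$ for every $k$. This forces $\chi(A)\le1$ and proves the claim.

Now let $f_1,\dots,f_r\in\Loop$, and put
\[
D=(W-\chi(W))^2+\sum_j(f_j-\chi(f_j))^2 .
\]
Since $\chi(D)=0$, the claim applied to $D-\inf_\Teich D$ shows that $\inf_\Teich D=0$. The function $W$ is proper by Lemma~\ref{lem:image}, so the infimum is attained. Hence $\chi$ agrees on any finite set with evaluation at a point of the compact set $\{W=\chi(W)\}$. By the finite intersection property, one point works for all of $\Loop$.
\end{proof}

\begin{corollary}\label{cor:decorated}
Let $p>0$. A real character of $\Curve$ is the evaluation at a point of the decorated Teichm\"uller space if and only if it is positive on the vertex classes and nonnegative on all bracelets and all essential simple arcs.
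\end{corollary}

\begin{proof}
The conditions are clearly necessary. Suppose that $\chi$ satisfies them. Its restriction to $\Loop$ is the evaluation at some $X\in\Teich$. Decorate $X$ with horocycles of lengths $\chi(v_j)$, and let $\chi'$ be the corresponding character \cite[Theorem 3.4]{RY14}. Then $\chi$ and $\chi'$ agree on loops and on vertex classes.

Let $e$ be a simple arc. If $e$ joins distinct punctures $v$ and $w$, the puncture relation gives $vw\,e^2\in\Loop$. If both ends of $e$ are at $v$, it gives $v\,e\in\Loop$. In either case $\chi(e)^2=\chi'(e)^2$. Both values are nonnegative, so they agree. Since reduced multicurves span $\Curve$ over the vertex classes and their inverses, $\chi=\chi'$.
\end{proof}

\subsection{Certificates for nonnegative functions}

We use the representation theorem of Krivine, Kadison and Dubois.

\begin{theorem}[{\cite[Theorem 5.4.4]{Mar08}}]\label{thm:KD}
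Let $R$ be a commutative $\RR$-algebra. Let $R_+\subset R$ contain $\RR_{\ge0}$ and be closed under sums and products. Assume that for every $r\in R$ there is an integer $N$ with $N+r\in R_+$. If $\chi(r)>0$ for every algebra homomorphism $\chi:R\to\RR$ that is nonnegative on $R_+$, then $r\in R_+$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}(3)]
If the certificates exist, then $f+\eps W^k\ge0$ on $\Teich$ for every $\eps>0$. So $f\ge0$.

For the converse, work in $\Loop[W^{-1}]$ and put
\[
R_+=\{F/W^j\mid j\ge0,\ 0\preceq F\preceq CW^j\text{ for some }C>0\},\qquad R=R_+-R_+ .
\]
These satisfy the hypotheses of Theorem~\ref{thm:KD}. Since $W$ is generating, $1/W\in R_+$, and every $\theta_\gamma/W^j$ lies in $R_+$ for large $j$. So $\Loop[W^{-1}]$ is the localization of $R$ at $1/W$. By the choice of $k$, we have $f/W^{k-1}\in R$.

Let $\chi$ be a character of $R$ that is nonnegative on $R_+$. If $\chi(1/W)=0$, then
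\[
\chi(f/W^k)=\chi(f/W^{k-1})\,\chi(1/W)=0 .
\]
If $\chi(1/W)>0$, then $\chi$ extends to $\Loop[W^{-1}]$, and the extension is nonnegative on bracelets. By part (2), it is the evaluation at a point of $\Teich$, so $\chi(f/W^k)\ge0$.

Theorem~\ref{thm:KD} now gives $f/W^k+\eps=F/W^j$ with $F\succeq0$. For large $n$, this means that
\[
W^n(f+\eps W^k)=W^{n+k-j}F\succeq0\quad\text{in }\Loop .\qedhere
\]
\end{proof}

\section{The Martin boundary}\label{sec:D}

Let $W$ be generating with $\min_\Teich W<1$, and put $\mathcal S=\{W=1\}$. This set is compact.

The kernel $[W\theta_\alpha:\gamma]$ has finitely many nonzero entries in each row. It is irreducible: for large $n$ we have $W^n\succeq c\,\theta_\alpha\theta_\gamma$ with $c>0$, and then
\[
W^n\theta_\alpha\succeq c\,\theta_\alpha^2\theta_\gamma\succeq c\,\theta_\gamma .
\]
The Green function is finite, by \eqref{eqn:upper} at a point where $W<1$.

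\begin{proposition}\label{prop:martin}
Let $X\in\mathcal S$. Then $m_W(X)\ne0$. If $|\gamma|\to\infty$ and $[\gamma]\to[m_W(X)]$, then $G(\alpha,\gamma)/G(\emptyset,\gamma)\to\theta_\alpha(X)$ for every $\alpha$.
\end{proposition}

\begin{proof}
The point $X$ does not minimize $W$, so $m_W(X)\ne0$ by Lemma~\ref{lem:image}. If $n$ is the integer part of $|\gamma|/|m_W(X)|$, then $\gamma/n\to m_W(X)$. Since $W(X)=1$, \eqref{eqn:subexp} gives
\begin{equation}\label{eqn:green}
G(\emptyset,\gamma)\ge e^{-o(|\gamma|)}/\theta_\gamma(X).
\end{equation}

Choose $a>0$ and $m\ge1$ with $A:=a\theta_\alpha\preceq W^m$. By \eqref{eqn:support}, both $[W^n:\gamma]$ and $[AW^{n-m}:\gamma]$ vanish for $n<|\gamma|/C$. For large $|\gamma|$, sum the inequality of Lemma~\ref{lem:binomial} over all $n\ge|\gamma|/C$. This gives
\[
a\,\big|G(\alpha,\gamma)-\theta_\alpha(X)\,G(\emptyset,\gamma)\big|\le\eps\,G(\emptyset,\gamma)+\frac{C_\eps\,e^{-c_\eps|\gamma|}}{\theta_\gamma(X)},
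\]
with positive constants $C_\eps$ and $c_\eps$ independent of $\gamma$. Divide by $G(\emptyset,\gamma)$ and use \eqref{eqn:green}. Then let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Consider the continuous map $\mathcal S\to\PML$ given by $X\mapsto[m_W(X)]$. It is injective by Proposition~\ref{prop:martin}, because the values $\theta_\alpha(X)$ determine $X$.

To see that it is onto, follow a ray in $\ML$ from $0$ until it leaves $P_W$. Its preimage under $m_W$ is a path that starts at the minimum of $W$ and leaves every compact set. Since $W$ is proper, the path crosses $\mathcal S$. So the map is a homeomorphism. Denote its inverse by $[\lambda]\mapsto X_\lambda$.

Scale $\lambda$ so that $\lambda=m_W(X_\lambda)$. By Theorem~\ref{thm:C}, $X_\lambda$ minimizes $\log W-\frac12\ell_\lambda$ and is its only critical point. If $Y\ne X_\lambda$ and $W(Y)\le1$, it follows that
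\[
\ell_\lambda(Y)<\ell_\lambda(X_\lambda)+2\log W(Y)\le\ell_\lambda(X_\lambda).
\]
So $X_\lambda$ is the unique maximum point. The limit of the Martin kernels is Proposition~\ref{prop:martin}. Every point of $\PML$ is a limit of multicurves tending to infinity, and distinct points give distinct limits. Thus the Martin boundary is $\PML$, with Martin kernel $\theta_\alpha(X_\lambda)$.

For $X\in\mathcal S$, the function $\alpha\mapsto\theta_\alpha(X)$ is positive and harmonic. So all the integrals in the statement are harmonic. Conjugating the kernel by one of these positive functions gives an irreducible transient Markov chain. By the Poisson--Martin representation theorem \cite[Section 24]{Woe00}, every nonnegative harmonic function of such a chain is an integral of Martin kernels over the boundary. This gives $\nu$. It is unique because $\Loop$ is dense in $C(\mathcal S)$, by the Stone--Weierstrass theorem.
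\end{proof}

\end{document}
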